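\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathcal A}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Injectivity by moving one vertex]{Injectivity Of Mesh Mappings With Sliding Boundary:\\ A Proof By Moving One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Lipman. The theorem concerns an orientation preserving simplicial map of a mesh whose boundary faces slide in the hyperplanes of assigned facets of a polytope. It asserts that the map is onto the polytope and injective in the interior of the mesh.

A winding number count shows that the images of the elements tile the polytope. Earlier proofs pass from such a count to injectivity by showing that the map is open. We omit that step: if an interior point shared its image with another point, moving a single vertex would make two tiles overlap.

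The same argument yields Lipman's pre-image inequality and his two criteria for bijectivity up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Algorithms for parameterizing and deforming meshes can keep each element from flipping, but their users need more, namely that the whole map be injective. Lipman \cite{Lipman} showed that linear constraints on the boundary close this gap. It suffices to confine each boundary face of the mesh to the hyperplane of an assigned facet of the target polytope, provided the assignment is topologically feasible. The dimension is arbitrary and the polytope need not be convex.

The goal of this paper is a simpler proof of that result, which is the main theorem of \cite{Lipman} and is Theorem~\ref{thm:main} below.

Global inversion theorems have a long history in analysis and elasticity, see \cite{MO,Ball,Kromer}. For meshes, their proofs have two parts. The first counts the pre-images of a generic point. The second deals with the remaining points, and has to exclude two parts of the mesh touching along faces of lower dimension. In \cite{Lipman} the first part uses a degree on cycles, constructed from differential forms. The second uses an open mapping lemma, which has its own proof by the local Brouwer degree.

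Our first part is Lipman's count, including his straight-line homotopy, shortened by working directly with homology classes. The new idea is in the second part. The hypotheses of the theorem survive a small displacement of an interior vertex, so the count applies to the displaced map as well. A suitable displacement turns any contact into an overlap, which the count forbids. Thus we need no open mapping lemma, local degree, invariance of domain or covering argument, and we never examine how the elements fit around a face. The complete proof consists of Section~\ref{s:tiling} and the first two paragraphs of proof in Section~\ref{s:injectivity}.

The closest earlier work besides \cite{Lipman} is Whitney's lemma on simplexwise positive maps \cite[Appendix II, Lemma 15a]{Whitney}, which also counts generic pre-images and then passes to injectivity. Its proof, as presented by Boissonnat, Dyer, Ghosh and Wintraecken \cite{BDGW}, goes through the openness of the images of stars. Zhen, Zhu and Mao \cite{ZZM} recently treated deformations of curved grids in dimension at most three, by separate analyses at faces, edges and vertices followed by a covering theorem. Perturbing vertices is of course a standard device for reaching general position, but we do not know of its earlier use as a substitute for openness.

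\section{Preliminaries and Main Results}

A \emph{mesh} $\M$ is a compact oriented triangulated $d$-manifold with boundary, $d\ge1$. We write $\K_d$ for its consistently oriented $d$-faces and $\partial\K_{d-1}$ for its boundary $(d-1)$-faces. Faces are closed sets. The symbol $\partial\M$ denotes both the boundary and the cycle $\sum_{\sigma\in\K_d}\partial\sigma$ that it carries. Points of $\M\setminus\partial\M$ are \emph{interior}.

A map $\Phi:\M\to\R^d$ is \emph{simplicial} if it is affine on each face, so that it is determined by the images of the vertices. We call it \emph{positive} if it is non-degenerate and orientation preserving, that is, if it has positive determinant on every $d$-face.

The target $\Omega\subset\R^d$ is a $d$-dimensional polytope, not necessarily convex. We fix a triangulation of it, with $d$-faces $\mathbf L_d$ oriented by $\R^d$, and use $\partial\Omega$ also for the cycle $\sum_{\alpha\in\mathbf L_d}\partial\alpha$. A homeomorphism $\Psi:\partial\M\to\partial\Omega$ is \emph{orientation preserving} if
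\begin{equation}\label{e:orient}
\Psi_*[\partial\M]=[\partial\Omega]\quad\text{in } H_{d-1}(\partial\Omega).
\end{equation}

Our theorems are numbered as in the arXiv version of \cite{Lipman}. The first concerns a prescribed boundary map.

\begin{theorem}\label{thm:fixed}
Let $\Phi:\M\to\R^d$ be positive and map $\partial\M$ bijectively onto $\partial\Omega$. Assume that this boundary map preserves orientation, which is automatic when $\partial\M$ is connected. Then $\Phi$ is a bijection onto $\Omega$.
\end{theorem}

To let the boundary slide, assign a facet $\A(\sigma)$ of $\Omega$ to each $\sigma\in\partial\K_{d-1}$. The assignment $\A$ is \emph{topologically feasible} if some orientation preserving homeomorphism $\Psi:\partial\M\to\partial\Omega$, not necessarily piecewise linear, has $\Psi(\sigma)\subset\A(\sigma)$ for all such $\sigma$. Lipman's linear constraints are
\begin{equation}\label{e:slide}
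\Phi(\sigma)\subset\aff\A(\sigma),\qquad \sigma\in\partial\K_{d-1},
\end{equation}
where $\aff$ is the affine hull.

We need slightly less. Call $\Phi$ \emph{admissible} if it is positive and there is an orientation preserving homeomorphism $\Psi:\partial\M\to\partial\Omega$ such that, for each $\sigma\in\partial\K_{d-1}$, the sets $\Phi(\sigma)$ and $\Psi(\sigma)$ lie in a common hyperplane $H_\sigma$. A positive map satisfying \eqref{e:slide} for a feasible $\A$ is admissible, with $H_\sigma=\aff\A(\sigma)$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\Phi:\M\to\R^d$ be admissible; for instance, let it be positive and satisfy \eqref{e:slide} for a topologically feasible assignment. Then:
\begin{enumerate}
\item $\Phi(x)\ne\Phi(y)$ whenever $x$ is interior and $y\in\M\setminus\{x\}$. In particular, $\Phi$ is injective in the interior of $\M$.
\item $\Phi(\M)=\Omega$.
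\end{enumerate}
\end{theorem}

Two boundary points may still have the same image. To exclude this, Lipman requires that orientation be preserved on boundary faces of every dimension. Dimension $d-1$ turns out to be enough. For this statement only, we take $\Omega$ to be a manifold with boundary and $\A$ to be \emph{consistent}: if two faces in $\partial\K_{d-1}$ share a $(d-2)$-face and are assigned different facets, then these facets span different hyperplanes. Consistency is part of the standing assumptions of \cite{Lipman}.

\begin{theorem}\label{thm:boundary}
Let $\A$ be topologically feasible and consistent, and let $\Phi$ be positive and satisfy \eqref{e:slide}. If $\Phi$ maps each $\sigma\in\partial\K_{d-1}$ into $\aff\A(\sigma)$ preserving orientation, then $\Phi$ is a bijection onto $\Omega$.
\end{theorem}

The last statement involves the winding number $w_q$, recalled in the next section. The number $w_q(\Phi,\partial\M)$ is denoted $\deg(\Phi_q,\partial\M)$ in \cite{Lipman}.

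\begin{theorem}\label{thm:count}
If $\Phi$ is positive and $q\notin\Phi(\partial\M)$, then $\#\Phi^{-1}(q)\le w_q(\Phi,\partial\M)$. Equality holds if $q$ is not in the image of any $(d-1)$-face.
\end{theorem}

\section{The Winding Number and a Tiling Argument}\label{s:tiling}

In this section we show that an admissible map tiles $\Omega$. From topology we use only the first properties of homology \cite[\S2.1]{Hatcher}: a continuous map induces a homomorphism, homotopic maps induce the same one, and the boundary of a $d$-simplex has reduced homology $\widetilde H_{d-1}\cong\mathbb Z$, generated by the boundary cycle.

If a $d$-simplex $T\subset\R^d$ has $q$ in its interior, then $\partial T$ is a deformation retract of $\R^d\setminus\{q\}$, so it generates $\widetilde H_{d-1}(\R^d\setminus\{q\})\cong\mathbb Z$. All positively oriented $T$ give the same generator. Indeed, we may slide $T$ until its barycenter is $q$, and two such simplices differ by an element of the connected group $GL^+(d,\R)$ acting about $q$. We identify this generator with $1$. For a $(d-1)$-cycle $z$ and a continuous map $f$ from its support to $\R^d\setminus\{q\}$, the \emph{winding number} is the integer $w_q(f,z)=f_*[z]$. It is additive in $z$ and is unchanged by homotopies of $f$ that miss $q$.

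\begin{lemma}\label{lem:count}
Let $c=\sigma_1+\dots+\sigma_m$ be a sum of oriented $d$-faces of a simplicial complex, and let $f$ map each of them affinely into $\R^d$ with positive determinant. If $q$ lies in no $f(\partial\sigma_i)$, then
\[
w_q(f,\partial c)=\#\{i: q\in f(\sigma_i)\}.
\]
\end{lemma}

\begin{proof}
We have $w_q(f,\partial c)=\sum_i w_q(f,\partial\sigma_i)$. If $q\in f(\sigma_i)$, the $i$-th term is $1$ by the choice of generator. Otherwise $f(\partial\sigma_i)$ bounds in $\R^d\setminus\{q\}$ and the term is $0$.
\end{proof}

\begin{lemma}\label{lem:tile}
If $\Phi$ is admissible, the simplices $\Phi(\sigma)$, $\sigma\in\K_d$, have pairwise disjoint interiors and their union is $\Omega$.
\end{lemma}

\begin{proof}
Call $q$ \emph{generic} if it avoids the hyperplanes $H_\sigma$ and the boundaries of all the simplices $\Phi(\sigma)$, $\sigma\in\K_d$, and $\alpha\in\mathbf L_d$. Generic points are dense. For $x$ in a face $\sigma\in\partial\K_{d-1}$, the segment from $\Phi(x)$ to $\Psi(x)$ lies in $H_\sigma$. So the homotopy $(1-t)\Phi+t\Psi$ on $\partial\M$ misses every generic $q$, and
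\begin{align*}
\#\{\sigma\in\K_d: q\in\Phi(\sigma)\}&=w_q(\Phi,\partial\M)=w_q(\Psi,\partial\M)\\
&=w_q(\mathrm{id},\partial\Omega)=\#\{\alpha\in\mathbf L_d: q\in\alpha\}.
\end{align*}
The first and last equalities are Lemma~\ref{lem:count}, and the third is \eqref{e:orient}. The last number is $1$ in $\Omega$ and $0$ outside it. Hence no two interiors meet, and $\Phi(\M)$ and $\Omega$ have the same generic points. Each of these sets is a finite union of $d$-simplices, and so is the closure of its generic points. Therefore they are equal.
\end{proof}

\section{Sufficient Conditions for Injectivity}\label{s:injectivity}

We now prove the main theorem, and then derive the other three.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{If $\Phi$ is admissible, then no interior point shares its image with another point of $\M$, and $\Phi(\M)=\Omega$.}

\begin{proof}
Lemma~\ref{lem:tile} gives $\Phi(\M)=\Omega$. Suppose that $\Phi(x)=\Phi(y)$, where $x$ is interior and $y\ne x$. Make $x$ a vertex by a stellar subdivision, that is, replace each face containing $x$ by the cones from $x$ over its subfaces that miss $x$. No boundary face is affected, so $\Phi$ is still admissible. Let $\tau$ be a $d$-face containing $y$. Since $\Phi$ is injective on $\tau$, we have $x\notin\tau$.

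The point $\Phi(x)$ lies in the $d$-simplex $\Phi(\tau)$, so there are points $p\in\Int\Phi(\tau)$ arbitrarily close to it. Let $\Phi'$ be the simplicial map that sends $x$ to $p$ and agrees with $\Phi$ at all other vertices. It equals $\Phi$ on $\partial\M$ and on $\tau$. For $p$ close enough to $\Phi(x)$ its determinants are positive, so $\Phi'$ is admissible too. Take any $d$-face $\sigma$ containing $x$. The $d$-simplex $\Phi'(\sigma)$ has the vertex $p$ in the interior of $\Phi'(\tau)$, so the interiors of these two simplices meet. This contradicts Lemma~\ref{lem:tile} for $\Phi'$.
\end{proof}

The rest of this section is not needed for the main theorem. A bijective boundary map is the case in which $\Phi$ serves as its own $\Psi$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By compactness $\Psi=\Phi|_{\partial\M}$ is a homeomorphism, so $\Phi$ is admissible with $H_\sigma=\aff\Phi(\sigma)$. By Theorem~\ref{thm:main} it is onto $\Omega$ and can identify only boundary points, which it does not do by hypothesis. If $\partial\M$ is connected, then $\Phi_*[\partial\M]=\pm[\partial\Omega]$. With the minus sign, the count in Lemma~\ref{lem:tile} would give a generic point of $\Omega$ a negative number of pre-images. So the boundary map preserves orientation.
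\end{proof}

For the pre-image inequality we move several vertices at once.

\begin{proof}[Proof of Theorem \ref{thm:count}]
The case of equality is Lemma~\ref{lem:count}. In general, let $x_1,\dots,x_m$ be the pre-images of $q$. They are interior, and no face contains two of them. Make them vertices by stellar subdivisions and choose $d$-faces $\sigma_i\ni x_i$. Let $b_i$ be the image of the barycenter of the face of $\sigma_i$ opposite $x_i$, and move the image of $x_i$ to $q+\varepsilon(q-b_i)$. For small $\varepsilon>0$ the resulting map $\Phi'$ is positive, equals $\Phi$ on $\partial\M$, and has $q\in\Int\Phi'(\sigma_i)$ for every $i$. Lemma~\ref{lem:count} then gives $m\le w_{q'}(\Phi,\partial\M)$ for almost all $q'$ near $q$. This number equals $w_q(\Phi,\partial\M)$, since a small translation of $\Phi|_{\partial\M}$ is a homotopy missing $q$.
\end{proof}

Finally, we repeat the count inside the hyperplane of a facet.

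\begin{proof}[Proof of Theorem \ref{thm:boundary}]
We first show that $\Phi(\partial\M)\subset\partial\Omega$. For $d=1$ this is \eqref{e:slide}, so let $d\ge2$. Fix a facet $F$, put $H=\aff F$, and let $c$ be the sum of the faces assigned to $F$. Each $(d-2)$-face occurring in $\partial c$ also lies in a face assigned to another facet $F'$. Both $\Phi$ and $\Psi$ map it into $H\cap\aff F'$, a proper affine subspace of $H$ by consistency. So, for almost every $q\in H\setminus F$, the straight-line homotopy on $\partial c$ misses $q$. Taking winding numbers in $H\cong\R^{d-1}$, we get $w_q(\Phi,\partial c)=w_q(\Psi,\partial c)$. This is $0$, because $\Psi$ maps all of $c$ into $F\subset H\setminus\{q\}$. By Lemma~\ref{lem:count}, no face of $c$ covers $q$. As $F$ is closed, $\Phi$ maps these faces into $F$.

It now follows from Theorem~\ref{thm:main} that each point of $\Int\Omega$ has exactly one pre-image. Let $q\in\partial\Omega$ have pre-images $x_1,\dots,x_m$, and choose disjoint compact neighborhoods $U_i$ of them. Take a neighborhood $V$ of $q$ so small that $\Phi^{-1}(V)\subset\bigcup_iU_i$, and such that $W=V\cap\Int\Omega$ is connected. This is possible because $\Omega$ is a manifold with boundary. The sets $W\cap\Phi(U_i)$ are disjoint, are closed in $W$, and cover $W$. None is empty, since $\Phi$ is non-degenerate on a $d$-face containing $x_i$. Hence $m=1$.
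\end{proof}

\section{Examples}

The requirement in Theorem~\ref{thm:main} that $x$ be interior cannot be dropped. Section~2 of \cite{Lipman} exhibits an admissible map of an L-shaped mesh in which part of the boundary runs into $\Int\Omega$ and back along the same line. Our argument does not apply to the resulting double points, because the hyperplane constraints prevent a boundary vertex from being pushed into the tile on the other side.

The orientation hypothesis in Theorem~\ref{thm:fixed} is left implicit in the arXiv version of \cite{Lipman}, but it is needed when $\partial\M$ is disconnected; compare the connectedness assumption in \cite{Kromer}. Take closed squares $S_1\subset\Int S_2$ in the plane, slit a copy of each along the same segment in $\Int S_1$, and glue the two copies crosswise. The result is an annulus whose projection to the plane is positive for a suitable triangulation. The projection maps the boundary bijectively onto the boundary of $\Omega=S_2\setminus\Int S_1$, yet it covers the hole twice.

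\section{Conclusions}

Lipman's theorem follows from two facts: every admissible map tiles the polytope, and admissibility survives a small move of an interior vertex. The proof of Theorem~\ref{thm:main} never uses that $\M$ is a manifold or is connected. It applies unchanged to oriented pseudomanifolds with boundary, and to any continuous $\Psi$ satisfying \eqref{e:orient}.

The proof is not free of topology. The hypothesis \eqref{e:orient} is itself a statement about homology classes, and it enters once, in Lemma~\ref{lem:tile}. Our argument is also written for affine elements only. For curved elements, as in \cite{ZZM}, one would have to replace the move of a vertex by a localized deformation, and we have not pursued this.

\end{document}
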